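\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Criterion for Degree-1 Saturation]{A Criterion for Countable Degree-1 Saturation of the Calkin Algebras of Commutants mod Normed Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

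\begin{abstract}
Consider the image in the Calkin algebra of the commutant of an $n$-tuple of hermitian operators modulo a separable normed ideal. We give a necessary and sufficient condition for this image to be a countably degree-1 saturated $C^*$-algebra. Voiculescu had proved saturation when the quasicentral modulus vanishes. Our condition holds for every commuting $n$-tuple if the ideal is not the trace class, even when the modulus is infinite. We also determine all the ideals for which a finite modulus implies saturation. They include the trace class and the Lorentz $(p,1)$-ideals with $p<\infty$, but not the Macaev ideal.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The operators whose commutators with an $n$-tuple $\tau$ of hermitian operators lie in a normed ideal $\cI$ form a Banach $*$-algebra $\cE(\tau;\cI)$. Its quotient $\cE/\cK(\tau;\cI)$ by the compact operators it contains is a $*$-subalgebra of the Calkin algebra. Voiculescu \cite[Theorem 3.3]{V14} proved that this quotient is a countably degree-1 saturated $C^*$-algebra, in the sense of Farah and Hart \cite{FH}, under two hypotheses: $\cI$ equals the closure $\cI^{(0)}$ of the finite rank operators, and the quasicentral modulus $k_\cI(\tau)$ is zero. He showed later that the quotient is still a $C^*$-subalgebra of the Calkin algebra if $\cI=\cI^{(0)}$ and $k_\cI(\tau)<\infty$ (\cite{V19}; see also \cite{Vs}, \cite{Vt}). We know of no earlier result on saturation for $k_\cI(\tau)>0$, which is the case relevant to absolutely continuous spectra.

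In this paper we remove the hypothesis on $k_\cI(\tau)$. For $\cI=\cI^{(0)}$ and arbitrary $\tau$ we define an ideal $\cN$ of $\cE/\cK(\tau;\cI)$, consisting of the elements of capacity zero. Our main result, Theorem~\ref{main}, is that {\em $\cE/\cK(\tau;\cI)$ is a countably degree-1 saturated $C^*$-algebra if and only if its quotient by $\cN$ is a von Neumann algebra and the annihilator of $\cN$ is a $c_0$-sum of matrix algebras.} If $k_\cI(\tau)=0$, then $\cN$ is the whole algebra and Voiculescu's theorem is recovered.

The criterion leads to a classification of normed ideals (Theorem~\ref{class}). Saturation holds for all commuting $n$-tuples exactly when $\cI=\cI^{(0)}$ and $\cI$ is not the trace class. This covers many cases with $k_\cI(\tau)=\infty$, in which even the fact that the quotient is a $C^*$-algebra seems to be new. For non-commuting $n$-tuples one might expect $k_\cI(\tau)<\infty$ to be sufficient. This is true for the trace class and for the Lorentz ideals $\cC_p^-$ with $p<\infty$, and false for the Macaev ideal $\cC_\infty^-$. We find the exact condition on $\cI$ under which it is true.

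There are six further sections.

Section~\ref{s1} fixes the notation and collects the general facts that we use.

Section~\ref{s2} introduces $\cN$. We are guided here by Voiculescu's view of $k_\cI(\tau)$ as a capacity \cite{Vc}. The commutative model for the quotient by $\cN$ is the restriction of bounded Dirichlet functions to Royden's harmonic boundary (see \cite{So}).

Section~\ref{s3} contains the proof of the criterion. In \cite{FH} and \cite{V14} approximate solutions are glued by means of quasicentral partitions of unity. We use convex combinations instead, in the manner of Axler, Berg, Jewell and Shields \cite{ABJS}.

Section~\ref{s4} treats commuting $n$-tuples. The averaging used there is a mean version of the generalized wave operators used in \cite[Section 4]{V19}. The construction with approximate eigenvectors follows \cite[Section 3]{Vt}.

Section~\ref{s5} treats finite $k_\cI(\tau)$ and gives the classification of ideals. The counterexamples are weighted trees. The lower bound for them is the usual flow estimate on a network, whose operator form is Voiculescu's duality criterion for $k_\cI(\tau)>0$ \cite{V90}.

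Section~\ref{s6} has some remarks and says what is left open.

\section{Preliminaries}
\label{s1}

Let $\cH$ be a separable infinite-dimensional complex Hilbert space and let $p:\cB(\cH)\to\cB(\cH)/\cK(\cH)$ be the quotient map. As in \cite{V14}, a {\em normed ideal} is a symmetrically normed ideal $\cI\subsetneq\cK(\cH)$ whose norm is given by a norming function $\Phi$ of the $s$-numbers. We use the following facts from \cite[Chapter III]{GK}.

\begin{itemize}
\item[(N1)] If $S\in\cI^{(0)}$ and the sequences $X_m$, $X_m'$ converge $*$-strongly to $X$, $X'$, then $X_mSX_m'\to XSX'$ in $\cI$.
\item[(N2)] $\Phi$ is monotone for weak majorization. If $(\xi_i)$ and $(\eta_i)$ are orthonormal systems, then $\Phi((\langle S\xi_i,\eta_i\rangle)_i)\le|S|_\cI$.
\item[(N3)] The trace identifies the dual $\cI^*$ of $\cI^{(0)}$ with an ideal normed by the conjugate function $\Phi^*$. If $\cI^{(0)}$ is the trace class $\cC_1$, then $\cI^*=\cB(\cH)$. Otherwise $\cI^*\subset\cK(\cH)$ and $\Phi(1^l)/l\to0$, where $1^l$ is the sequence consisting of $l$ ones.
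\end{itemize}
For $1\le p\le\infty$ the ideal $\cC_p^-$ has the norm $\sum_i i^{-1+1/p}s_i$.

Throughout, $\tau=(T_j)_{1\le j\le n}$ is an $n$-tuple of bounded hermitian operators, and $|[X,\tau]|_\cI=\max_j|[X,T_j]|_\cI$. The algebra
\[
\cE=\cE(\tau;\cI)=\{X\in\cB(\cH)\mid[X,T_j]\in\cI,\ 1\le j\le n\}
\]
is complete in the norm $\|X\|+|[X,\tau]|_\cI$. The modulus $k_\cI(\tau)\in[0,\infty]$ is the least value of $\lim_s|[A_s,\tau]|_\cI$ for sequences of finite rank positive contractions $A_s\uparrow I$.

We identify $\cE/\cK(\tau;\cI)$ with $\cA=p(\cE)$, and we always give it the norm of the Calkin algebra. A {\em lift} of $x\in\cA$ is an $X\in\cE$ with $p(X)=x$. If $\cA$ is closed, then its norm is equivalent to the quotient norm from $\cE$, by the open mapping theorem. By \cite[Corollary 5.3]{V19}, $\cA$ is closed if $\cI=\cI^{(0)}$ and $k_\cI(\tau)<\infty$.

A {\em degree-1 polynomial} in the variables $x_i$, $i\in\mathbb N$, is a finite sum of terms $a$, $ax_ib$, $ax_i^*b$ with $a,b\in\cA$. It is evaluated on {\em tuples} $y=(y_i)_{i\in\mathbb N}$ of elements of $\cA$. We call $\cA$ {\em saturated} if it is closed in the Calkin algebra and countably degree-1 saturated \cite{FH}. The latter means the following. If $f_k$, $k\in\mathbb N$, are degree-1 polynomials and $y^m$ are tuples of contractions with $\lim_m\|f_k(y^m)\|=r_k$ for all $k$, then some tuple $y$ of contractions satisfies $\|f_k(y)\|=r_k$ for all $k$.

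We need three classical results.
\begin{itemize}
\item[(P)] A bounded operator $\Theta$ from a $C^*$-algebra to a Banach space is weakly compact if $\|\Theta b_m\|\to0$ for every sequence of mutually orthogonal hermitian contractions $b_m$ (Pfitzner \cite{Pf}). By taking positive and negative parts, it suffices to test positive $b_m$.
\item[(G)] Every bounded operator from $\ell^\infty$ to a separable Banach space is weakly compact (Grothendieck \cite{Gr}).
\item[(K)] A $C^*$-algebra of operators is weakly closed if it contains the strong limit of each of its bounded increasing nets of hermitian elements (Kadison; see \cite[Theorem 2.4.4]{Pe}).
\end{itemize}
Also, by the Orlicz--Pettis theorem, a weakly compact operator on a $C^*$-algebra takes a series of positive elements with bounded partial sums to a norm convergent series.

The next two lemmas are standard.

\begin{lemma}\label{convex}
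For $1\le k\le l$ let $(v_{k,\lambda})_\lambda$ be a bounded net in a Banach space $V_k$, converging weak$^*$ to $v_k\in V_k^{**}$. Given $\epsilon>0$ and $\lambda_0$, there are finitely supported convex coefficients $(t_\lambda)_{\lambda\ge\lambda_0}$ such that
\[
\Big|\,\Big\|\sum_\lambda t_\lambda v_{k,\lambda}\Big\|-\|v_k\|\,\Big|<\epsilon,\qquad1\le k\le l.
\]
\end{lemma}

\begin{proof}
Test against functionals which almost norm the $v_k$. This shows that, after increasing $\lambda_0$, the lower bounds hold for all convex combinations. Now give $\bigoplus V_k$ the norm $\max_k\|w_k\|/(\|v_k\|+\epsilon)$. If the convex hull of the tail of the net missed the open unit ball, some functional of norm one would have real part $\ge1$ on it. This is impossible, since the weak$^*$ limit has norm $<1$.
\end{proof}

We count the zero algebra both as a von Neumann algebra and as a $c_0$-sum of matrix algebras.

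\begin{lemma}\label{matrix}
Let $\cL$ be a $C^*$-algebra which is not a $c_0$-sum of matrix algebras. Then there are $c,v_1,v_2,\ldots\in\cL$ with $\|v_m\|=1$, $cv_m=v_m$, and $v_mv_l^*=0$ for $m\ne l$.
\end{lemma}

\begin{proof}
For $c\ge0$ put $\cL_c=\{x\in\cL\mid cx=xc=x\}$. If one of these $C^*$-algebras is infinite-dimensional, take mutually orthogonal positive elements $v_m$ of norm one in it.

Suppose they are all finite-dimensional. For $a\ge0$ and $\epsilon>0$, the element $(a-\epsilon)_+$ lies in some $\cL_c$. Hence it is a linear combination of projections $q$ with $q\cL q=\mathbb Cq$. So such projections span a dense subspace, and $\cL$ is a $c_0$-sum of algebras $\cK(\cH_\alpha)$. Some $\cH_\alpha$ is infinite-dimensional. With matrix units in that summand, take $c=e_{11}$ and $v_m=e_{1m}$.
\end{proof}

\section{The null ideal}
\label{s2}

In this section and the next, $\cI=\cI^{(0)}$ and $\tau$ is arbitrary.

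We say that a sequence $X_m$ converges {\em strictly} to $X$ in $\cE$ if $X_m\to X$ $*$-strongly and $|[X_m-X,\tau]|_\cI\to0$. Such a sequence is bounded. By (N1), products of strictly convergent sequences converge strictly. Fix an injective positive compact operator $h$ and put
\[
N(X)=\|Xh\|+\|hX\|+|[X,\tau]|_\cI.
\]
Strict convergence implies convergence in the norm $N$. Conversely, an $N$-Cauchy sequence which is bounded in operator norm converges strictly in $\cE$.

For $x\in\cA$ define, with $X$ running over the lifts of $x$,
\[
\en(x)=\inf_X|[X,\tau]|_\cI,\qquad\nu(x)=\inf_XN(X).
\]
These are $*$-invariant seminorms, and we call $\en$ the {\em energy}. The {\em capacity} of $x$ is
\[
\cp(x)=\inf_{(Z_m)}\limsup_m|[Z_m,\tau]|_\cI\in[0,\infty],
\]
where $(Z_m)$ runs over the sequences of lifts of $x$ tending $*$-strongly to $0$. We get the same number if we only require weak operator convergence, by Mazur's theorem applied to $(Z_mh,hZ_m)$. We have
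\begin{equation}\label{ineq}
\en(x)\le\nu(x)\le\cp(x),\qquad\cp(ax)\le\|a\|\cp(x)\quad(a\in\cA).
\end{equation}
The last inequality follows from (N1), because $a$ has lifts of norm arbitrarily close to $\|a\|$. The map $X\mapsto(Xh,hX,[X,\tau])$ takes values in a separable Banach space. Therefore $\cA$ is separable for $\nu$, and hence for $\en$.

\begin{lemma}\label{calculus}
Let $g\in C_c^\infty(\mathbb R)$ be real. There is $c_g>0$ such that, for every hermitian $X\in\cE$, we have $g(X)\in\cE$ and $|[g(X),\tau]|_\cI\le c_g|[X,\tau]|_\cI$. If $X_m,X\in\cE$ are hermitian and $N(X_m-X)\to0$, then $g(X_m)\to g(X)$ strictly, even if $\|X_m\|$ is unbounded.
\end{lemma}

\begin{proof}
Write $g(x)=\int\hat g(t)e^{itx}\,dt$. The first assertion follows from
\[
[g(X),T_j]=i\int\hat g(t)\int_0^te^{isX}[X,T_j]e^{i(t-s)X}\,ds\,dt.
\]
For the second, $X_m\to X$ pointwise on $h\cH$, which is a core for $X$. Hence $e^{isX_m}\to e^{isX}$ strongly for every $s$ \cite[Theorems VIII.21 and VIII.25]{RS}. Now apply (N1) and dominated convergence.
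\end{proof}

We define the {\em null ideal} and its annihilator by
\[
\cN=\{x\in\cA\mid\nu(x)=0\},\qquad\cN^\perp=\{x\in\cA\mid x\cN=0\}.
\]

\begin{proposition}\label{null}
{\em a)} An element $x\in\cA$ is in $\cN$ if and only if $\cp(x)=0$, and if and only if it has lifts tending strictly to $0$.

{\em b)} $\cN$ is a two-sided $*$-ideal of $\cA$ and is closed in the Calkin algebra.

{\em c)} If $X_m\to X$ strictly and $p(X_m)\in\cN$ for all $m$, then $p(X)\in\cN$.
\end{proposition}

\begin{proof}
a) By \eqref{ineq} it suffices to find lifts tending strictly to $0$ for a hermitian $x\in\cN$. Choose hermitian lifts $X_m$ with $N(X_m)\to0$. Choose a real $g\in C_c^\infty(\mathbb R)$ with $g(t)=t$ for $|t|\le\|x\|$ and $|g|\le2\|x\|$. The $g(X_m)$ are lifts of $x$, and they tend strictly to $0$ by Lemma~\ref{calculus}.

b) It follows from a) that $\cN$ is a two-sided $*$-ideal. Let $x_l\in\cN$ be hermitian with $\sum\|x_l\|<\infty$, and let $\epsilon>0$. The proof of a) gives lifts $Z_l$ with $\|Z_l\|\le2\|x_l\|$ and $N(Z_l)<2^{-l}\epsilon$. Then $Z=\sum Z_l$ is in $\cE$, $p(Z)=\sum x_l$ and $N(Z)<\epsilon$. So $\sum x_l\in\cN$, and $\cN$ is complete.

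c) We have $\nu(p(X))\le N(X-X_m)\to0$.
\end{proof}

If $k_\cI(\tau)=0$, the lifts $I-A_s$ show that $1\in\cN$, so that $\cN=\cA$.

\begin{proposition}\label{envelope}
Assume $\cA$ is closed. There are a von Neumann algebra $\cM$ and a $*$-homomorphism $\pi:\cA\to\cM$, with kernel $\cN$ and weakly dense range, such that $\pi\circ p$ takes strictly convergent sequences to $\sigma$-weakly convergent ones and preserves their limits. Moreover, some positive normal functional $\omega$ on $\cM$ is faithful on $\pi(\cA)$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of $\varphi\in\cA^*$ such that $\varphi(p(X_m))\to0$ whenever $X_m\to0$ strictly. It is a norm closed subspace, invariant under left and right translations by $\cA$. By \cite[Theorem III.2.7]{Ta} it is the predual of $\cM=z\cA^{**}$ for some central projection $z$. Put $\pi(x)=zx$. The continuity assertion holds by the definition of $\cF$, and $\pi(\cN)=0$ by Proposition~\ref{null}~a).

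The seminorm $\nu$ is bounded on $\cA$, by the open mapping theorem, and it is separable. So there are countably many $\varphi_l\in\cA^*$ with $|\varphi_l|\le\nu$ whose common kernel is $\cN$. They belong to $\cF$, and therefore $\ker\pi=\cN$. Write each $\varphi_l$ as a linear combination of positive normal functionals on $\cM$. For $\omega$ take a convergent sum of positive multiples of all these functionals.
\end{proof}

\begin{corollary}\label{ccc}
Assume $\cA$ is closed. Every family of mutually orthogonal positive elements of $\cA\setminus\cN$ is countable. If the family is maximal and $x\in\cA$ satisfies $xb=0$ for all its members $b$, then $x\in\cN$.
\end{corollary}

\begin{proof}
The numbers $\omega(\pi(b))/\|b\|$ are positive and have sum at most $\|\omega\|$. For the second assertion, maximality forces $x^*x\in\cN$.
\end{proof}

When $\cA$ is closed, let $\cZ$ be the Hausdorff completion of $(\cA,\en)$ and let $\Theta:\cA\to\cZ$ be the natural map. The Banach space $\cZ$ is separable. The map $\Theta$ is bounded and vanishes on $\cN$, so we may also regard $\Theta$ and $\en$ as defined on $\pi(\cA)\cong\cA/\cN$.

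\begin{proposition}\label{wstar}
Assume $\cA$ is closed and $\en(b_m)\to0$ for every sequence of mutually orthogonal positive contractions $b_m\in\cA$. Then $\pi(\cA)=\cM$.
\end{proposition}

\begin{proof}
By (P), $\Theta$ is weakly compact. Let $0\le x_1\le x_2\le\dots\le1$ be in $\pi(\cA)$, with supremum $a\in\cM$. We first show that $a\in\pi(\cA)$.

The series $\sum\Theta(x_{m+1}-x_m)$ converges, so $(x_m)$ is Cauchy for $\en$. Choose real $g_m\in C_c^\infty(\mathbb R)$ with $g_m(t)=t$ on $[0,1]$ and $g_m\ge-2^{-m}$. After passing to a subsequence of $(x_m)$, we find hermitian $V_m\in\cE$ with
\[
\pi p(V_m)=x_{m+1}-x_m,\qquad|[V_m,\tau]|_\cI<2^{-m}/c_{g_m}.
\]
Put $W_m=g_m(V_m)+2^{-m}I$. Then
\[
W_m\ge0,\qquad\pi p(W_m)=x_{m+1}-x_m+2^{-m},\qquad|[W_m,\tau]|_\cI<2^{-m}.
\]
The operators $U_l=(I+W_1+\dots+W_l)^{-1}$ decrease to a strong limit $U$. By (N1), the commutators
\[
[U_l,T_j]=-U_l\Big(\sum_{m\le l}[W_m,T_j]\Big)U_l
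\]
converge in $\cI$. Hence $U\in\cE$ and $U_l\to U$ strictly. Since $\pi p(U_l)=(2-2^{-l}+x_{l+1}-x_1)^{-1}$, Proposition~\ref{envelope} gives $\pi p(U)=(2+a-x_1)^{-1}$. Thus $a\in\pi(\cA)$.

Now let $(x_\lambda)$ be a bounded increasing net of hermitian elements of $\pi(\cA)$, with supremum $a\in\cM$. Choose increasing indices $\lambda_m$ with $\omega(x_{\lambda_m})\to\omega(a)$. Then $x=\sup_mx_{\lambda_m}$ is in $\pi(\cA)$. Given $\lambda$, choose increasing indices $\mu_m\ge\lambda,\lambda_m$. Then $x'=\sup_mx_{\mu_m}$ is in $\pi(\cA)$ and $x\le x'\le a$. So $\omega(x'-x)=0$, and $x=x'\ge x_\lambda$. It follows that $a=x\in\pi(\cA)$, and (K) applies.
\end{proof}

\section{Countable degree-1 saturation}
\label{s3}

We first show that a sequence of tuples can be glued if its increments have summable capacities.

\begin{proposition}\label{glue}
Let $f_k$, $k\in\mathbb N$, be degree-1 polynomials. Let $y^m$ be tuples such that, for every $i$,
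\[
\sup_m\|y_i^m\|<\infty,\qquad\sum_m\cp(y_i^{m+1}-y_i^m)<\infty.
\]
Then there is a tuple $y$ with $\|f_k(y)\|=\limsup_m\|f_k(y^m)\|$ for all $k$ and $\lim_m\nu(y_i-y_i^m)=0$ for all $i$.
\end{proposition}

\begin{proof}
We may assume that each variable $x_i$ is one of the $f_k$. Lift the coefficients of $f_k$ to obtain a polynomial $F_k$ over $\cE$, and put $\beta_{kl}=\sup_{m\ge l}\|f_k(y^m)\|$. Fix an orthonormal basis of $\cH$.

We construct tuples $Y^m$ of lifts of $y^m$. For $k\le l$ we also construct compact operators $K_{kl}$ and unit vectors $\xi_{kl}$ orthogonal to the first $l$ basis vectors. They are to satisfy
\begin{itemize}
\item[$1^0$.] $\|F_k(Y^m)+K_{kl}\|<\beta_{kl}+1/l$ for $k\le l\le m$;
\item[$2^0$.] $\|F_k(Y^m)\xi_{kl}\|>\|f_k(y^l)\|-1/l$ for $k\le l\le m$;
\item[$3^0$.] $N(Y_i^{m+1}-Y_i^m)<\cp(y_i^{m+1}-y_i^m)+2^{-m}$ for $i\le m$.
\end{itemize}
Take any lifts $Y^1$. Once $Y^m$ is chosen, the definition of the essential norm provides $K_{km}$ and $\xi_{km}$ satisfying $1^0$ and $2^0$ with $l=m$.

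To pass from $m$ to $m+1$, choose for each $i$ lifts $Z_i^s$ of $y_i^{m+1}-y_i^m$ which tend $*$-strongly to $0$ as $s\to\infty$ and satisfy
\[
\limsup_sN(Z_i^s)<\cp(y_i^{m+1}-y_i^m)+2^{-m}.
\]
Let $k\le l\le m$. The operators $F_k(Y^m+Z^s)+K_{kl}$ converge $*$-strongly to $F_k(Y^m)+K_{kl}$, and they all have image $f_k(y^{m+1})$ in the Calkin algebra. The dual of $\cB(\cH)$ is the $\ell^1$-sum of the normal functionals and the functionals vanishing on $\cK(\cH)$. Hence these operators converge weak$^*$ in $\cB(\cH)^{**}$ to an element of norm
\[
\max\big(\|F_k(Y^m)+K_{kl}\|,\ \|f_k(y^{m+1})\|\big)<\beta_{kl}+1/l.
\]
Each $F_k$ is affine over $\mathbb R$. By Lemma~\ref{convex}, there is therefore a convex combination $Z$ of the $Z^s$, with all indices $s$ as large as we wish, such that $Y^{m+1}=Y^m+Z$ satisfies $1^0$ for $k\le l\le m$. If the indices are large enough, $Y^{m+1}$ also satisfies $2^0$ for $k\le l\le m$, and $3^0$ holds. This completes the construction.

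For each $i$ the sequence $Y_i^m$ is bounded by $1^0$ and is $N$-Cauchy by $3^0$. Let $Y_i\in\cE$ be its strict limit and put $y_i=p(Y_i)$. Then $\nu(y_i-y_i^m)\to0$. Letting $m\to\infty$ in $1^0$ and $2^0$, we get for $l\ge k$
\[
\|f_k(y)\|\le\beta_{kl}+1/l,\qquad\|F_k(Y)\xi_{kl}\|\ge\|f_k(y^l)\|-1/l.
\]
Since $\xi_{kl}\to0$ weakly as $l\to\infty$, these inequalities give the stated value of $\|f_k(y)\|$.
\end{proof}

When $\cA$ is closed, we denote the quotient maps by $\rho:\cA\to\cA/\cN$ and $\sigma:\cA\to\cA/\cN^\perp$.

\begin{lemma}\label{splice}
Assume $\cA$ is closed. Given tuples $u,v$, degree-1 polynomials $f_1,\dots,f_l$ and $\epsilon>0$, there is a tuple $w$ with $\rho(w)=\rho(v)$ and
\[
\big|\,\|f_k(w)\|-\max(\|\sigma f_k(u)\|,\|\rho f_k(v)\|)\,\big|<\epsilon,\qquad1\le k\le l.
\]
\end{lemma}

\begin{proof}
An approximate unit $(b_\lambda)$ of $\cN$ converges weak$^*$ to a central projection $q\in\cA^{**}$. For $x\in\cA$ we have $\|qx\|=\|\sigma x\|$ and $\|(1-q)x\|=\|\rho x\|$. Put $w_\lambda=v+(u-v)b_\lambda$. Then $f_k(w_\lambda)$ converges weak$^*$ to $qf_k(u)+(1-q)f_k(v)$. Apply Lemma~\ref{convex}.
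\end{proof}

\begin{theorem}\label{main}
Assume $\cI=\cI^{(0)}$, let $\tau$ be any $n$-tuple of hermitian operators, and let $\cA=\cE/\cK(\tau;\cI)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cA$ is a countably degree-1 saturated $C^*$-subalgebra of the Calkin algebra.
\item[(ii)] $\cA/\cN$ is $*$-isomorphic to a von Neumann algebra, and $\cN^\perp$ is a $c_0$-sum of matrix algebras.
\item[(iii)] $\cA$ is closed, $\en(b_m)\to0$ for every sequence of mutually orthogonal positive contractions $b_m\in\cA$, and $\cN^\perp$ is a $c_0$-sum of matrix algebras.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii). Suppose the $b_m$ are mutually orthogonal positive contractions with $\inf_m\en(b_m)>0$. They are not in $\cN$. Adjoin further elements $b'_l$ to obtain a maximal family as in Corollary~\ref{ccc}; it is countable. For $\lambda$ in the unit ball of $\ell^\infty$ consider the equations
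\[
xb_m=\lambda_mb_m^2\quad\text{for all }m,\qquad xb'_l=0\quad\text{for all }l.
\]
Any finite number of them are solved by a partial sum of $\sum\lambda_mb_m$. By (i), all of them are solved by a contraction $x_\lambda$, and $x_\lambda$ is unique modulo $\cN$ by Corollary~\ref{ccc}. Hence $\lambda\mapsto\rho(x_\lambda)$ extends to a linear contraction $\ell^\infty\to\cA/\cN$, which takes the $m$-th unit vector to $\rho(b_m)$. Its composition with $\Theta$ is weakly compact by (G). So $\sum\Theta b_m$ converges, which contradicts $\inf_m\en(b_m)>0$.

Suppose next that $\cN^\perp$ is not a $c_0$-sum of matrix algebras. Take $c,v_m\in\cN^\perp$ as in Lemma~\ref{matrix}. Since $\cN\cap\cN^\perp=0$, the elements $v_m^*v_m$ are part of a maximal family as in Corollary~\ref{ccc}. Consider the conditions $\|x\|=1$, $cx=x$, and $xb=0$ for all $b$ in this family. Any finite number of them are satisfied by $v_m$ for large $m$. By (i), some $x$ satisfies them all. But then $x\in\cN$ and $x=cx\in\cN^\perp$, which contradicts $\|x\|=1$.

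(iii) $\Rightarrow$ (ii). This is Proposition~\ref{wstar}.

(ii) $\Rightarrow$ (i). By Proposition~\ref{null}, $\cN$ is a closed ideal in the closure $\overline\cA$. The inclusion $\cA/\cN\to\overline\cA/\cN$ is a $*$-homomorphism of $C^*$-algebras with dense range. So it is onto, and $\cA$ is closed.

Let $z_\alpha$ be the units of the matrix summands of $\cN^\perp$. They are central in $\cA$, and there are countably many of them by Corollary~\ref{ccc}. The $*$-homomorphism $x\mapsto(\sigma x,(z_\alpha x)_\alpha)$ is injective, so
\begin{equation}\label{norm}
\|x\|=\max\Big(\|\sigma x\|,\ \sup_\alpha\|z_\alpha x\|\Big).
\end{equation}

Let $y^m$ be tuples of contractions with $\|f_k(y^m)\|\to r_k$ for all $k$. After enlarging the list of polynomials and passing to a subsequence, we may assume that each variable $x_i$ is one of the $f_k$, and that $z_\alpha y_i^m$ converges for all $\alpha$ and $i$. Choose a tuple $v$ such that $\rho(v)$ is the weak$^*$ limit of $\rho(y^m)$ along a free ultrafilter. Then
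\begin{equation}\label{limit}
\|\rho f_k(v)\|\le r_k,\qquad z_\alpha v=\lim_mz_\alpha y^m.
\end{equation}
The equality holds because $\rho$ is injective on $\cN^\perp$.

We claim that, given $k_0\le l$ and $\epsilon>0$, there is a tuple $u$ with
\begin{equation}\label{claim}
\begin{gathered}
\|f_k(u)\|<r_k+2\epsilon\quad(k\le l),\\
\max(\|\sigma f_{k_0}(u)\|,\|\rho f_{k_0}(v)\|)>r_{k_0}-\epsilon.
\end{gathered}
\end{equation}
Consider only $m$ so large that $\|f_k(y^m)\|<r_k+\epsilon$ for $k\le l$. If none of these $y^m$ can serve as $u$, then $\|\rho f_{k_0}(v)\|$ and all the $\|\sigma f_{k_0}(y^m)\|$ are at most $r_{k_0}-\epsilon$. By \eqref{norm} there are then indices $\alpha_m$ with $\|z_{\alpha_m}f_{k_0}(y^m)\|\to r_{k_0}$. No index occurs infinitely often, since \eqref{limit} gives
\[
\lim_m\|z_\alpha f_{k_0}(y^m)\|=\|z_\alpha f_{k_0}(v)\|\le\|\rho f_{k_0}(v)\|\le r_{k_0}-\epsilon.
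\]
So the $\alpha_m$ are distinct for $m$ in some infinite set $S$. As $\cA/\cN$ is a von Neumann algebra, there is a tuple $v'$ with
\[
\rho(v')=\Big(1-\sum_{m\in S}\rho(z_{\alpha_m})\Big)\rho(v)+\sum_{m\in S}\rho(z_{\alpha_m}y^m).
\]
It satisfies $\|\rho f_k(v')\|\le r_k+\epsilon$ for $k\le l$. Apply Lemma~\ref{splice} to one of the $y^m$ and to $v'$. We get a tuple $u$ with $\rho(u)=\rho(v')$ which satisfies the first line of \eqref{claim}. For $m\in S$ we have $z_{\alpha_m}u=z_{\alpha_m}y^m$. Since $\|z_{\alpha_m}x\|\to0$ along $S$ for every $x\in\cN^\perp$, it follows that
\[
\|\sigma f_{k_0}(u)\|\ge\lim_{m\in S}\|z_{\alpha_m}f_{k_0}(u)\|=r_{k_0}.
\]
This proves the claim.

Now apply Lemma~\ref{splice} to $u$ and $v$. We obtain a tuple $w$ with $\rho(w)=\rho(v)$ and
\[
\|f_k(w)\|<r_k+3\epsilon\quad(k\le l),\qquad\|f_{k_0}(w)\|>r_{k_0}-2\epsilon.
\]
Do this for $l=1,2,\dots$ with $\epsilon=1/l$, letting $k_0=k_0(l)\le l$ take each value infinitely often. The resulting tuples $w^l$ satisfy $\limsup_l\|f_k(w^l)\|=r_k$ for all $k$. In particular each coordinate sequence is bounded. The increments $w_i^{l+1}-w_i^l$ lie in $\cN$, so they have capacity zero. Proposition~\ref{glue} gives a tuple $y$ with $\|f_k(y)\|=r_k$ for all $k$. Its entries are contractions, because the variables are among the $f_k$.
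\end{proof}

\section{Commuting $n$-tuples}
\label{s4}

For commuting operators the criterion can be verified without any information about $k_\cI(\tau)$. We write $(\tau)'$ for the commutant of $\tau$.

\begin{theorem}\label{commuting}
Assume that the $T_j$ commute and that $\cI=\cI^{(0)}\ne\cC_1$. Then $\cA=p((\tau)')+\cN$, $\cN^\perp=0$, and $\cA$ is saturated.
\end{theorem}

\begin{proof}
For $t\in\mathbb R^n$ put $\alpha_t(X)=e^{it\cdot\tau}Xe^{-it\cdot\tau}$, and let $M_R$ be the mean of the $\alpha_t$ over $[-R,R]^n$. It is a contraction on $\cB(\cH)$, on $\cI$ and on $\cC_1$. Let $X\in\cE$. From $\partial_j\alpha_t(X)=i\alpha_t([T_j,X])$ we get $M_R(X)-X\in\cI$. The same formula shows that
\[
G_R=[M_R(X),T_j]=M_R([X,T_j])
\]
has operator norm at most $\|X\|/R$.

We show that $|G_R|_\cI\to0$ as $R\to\infty$. Write $[X,T_j]=S'+S''$, where $S'$ has finite rank and $|S''|_\cI<\epsilon$. Let $a=|S'|_1$ and $l\in\mathbb N$. There is a projection $P$ of rank $l$, depending on $R$, with $\|M_R(S')(I-P)\|\le a/l$. This operator also has trace norm at most $a$, so its $\cI$-norm is at most $a\Phi(1^l)/l$ by (N2). Splitting $G_R$ as $G_RP+G_R(I-P)$, we get
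\[
|G_R|_\cI\le l\|X\|/R+a\Phi(1^l)/l+\epsilon.
\]
Let $R\to\infty$, then $l\to\infty$ using (N3), and then $\epsilon\to0$.

Choose $R_m\to\infty$ so that $M_{R_m}(X)$ has a weak limit $W$. Then $W\in(\tau)'$. The operators $M_{R_m}(X)-W$ are lifts of $p(X-W)$, they tend weakly to $0$, and their commutators with $\tau$ tend to $0$ in $\cI$. So $\cp(p(X-W))=0$. This proves that $\cA=p((\tau)')+\cN$.

By Proposition~\ref{null}~c), the kernel of the surjection $(\tau)'\to\cA/\cN$ is closed under $*$-strong limits of sequences. By the Kaplansky density theorem and the separability of $\cH$, it is a weakly closed ideal. Hence $\cA/\cN$ is $*$-isomorphic to a von Neumann algebra.

Finally let $x=p(X)\ne0$. The elements $p(T_1),\dots,p(T_n),x^*x$ commute, so their joint spectrum contains a point $(\lambda_1,\dots,\lambda_n,\|x\|^2)$. Hence there is an orthonormal sequence $\xi_m$ with $\|(T_j-\lambda_j)\xi_m\|<2^{-m}$ for all $j$ and $\|X\xi_m\|\to\|x\|$. Let $Q_l$ be the projection onto the closed span of $\{\xi_m\mid m\ge l\}$. Then $|[Q_l,T_j]|_1\le2\sum_{m\ge l}2^{-m}$. So the $Q_l$ are lifts of $p(Q_1)$ tending strictly to $0$, and $p(Q_1)\in\cN$. Since $xp(Q_1)\ne0$, we conclude that $\cN^\perp=0$. Theorem~\ref{main} now applies.
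\end{proof}

For example, the theorem applies to the coordinate functions acting on $L^2([0,1]^n)$ and to $\cI=\cC_p$ with $1<p<n$. In that case $k_\cI(\tau)=\infty$ (see \cite[Sections 5 and 7]{Vs}). Both restrictions on $\cI$ are necessary, already for $n=1$.

\begin{proposition}\label{notclosed}
{\em a)} If $\cI\ne\cI^{(0)}$, there is a hermitian operator $T$ with $k_\cI(T)=0$ such that $\cE/\cK(T;\cI)$ is not closed in the Calkin algebra.

{\em b)} Let $T$ be hermitian, and let $m_T$ be the multiplicity function of its absolutely continuous part. If $\int m_T(t)\,dt=\infty$, then $\cE/\cK(T;\cC_1)$ is not closed in the Calkin algebra.
\end{proposition}

\begin{proof}
The definition of $\en$ makes sense for every normed ideal. By the open mapping theorem, it suffices to show that $\en$ is unbounded on the unit ball of $\cA$.

a) Let $(s_i)$ be the $s$-numbers of an element of $\cI\setminus\cI^{(0)}$. Then $\delta=\lim_R\Phi(s_R,s_{R+1},\dots)>0$. Take an orthonormal basis $\{\xi_{li},\eta_{li}\mid l,i\in\mathbb N\}$ and put $T\xi_{li}=0$, $T\eta_{li}=\min(1,ls_i)\eta_{li}$. Since $T$ is diagonal, $k_\cI(T)=0$. The partial isometry $X_l=\sum_i\langle\cdot,\xi_{li}\rangle\eta_{li}$ is in $\cE$. For compact $K\in\cE$ we have, as $i\to\infty$,
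\[
\langle[T,X_l+K]\xi_{li},\eta_{li}\rangle=ls_i(1+o(1)).
\]
By (N2), $\en(p(X_l))\ge l\delta$.

b) The absolutely continuous part of $T$ is multiplication by the variable on $\bigoplus_iL^2(\Omega_i)$, where the sets $\Omega_i$ are bounded and $\sum|\Omega_i|=\infty$. Let $X_l$ be the compression of the Hilbert transform on each of the first $l$ summands, and zero elsewhere. Then $\|X_l\|\le1$, and $[T,X_l]$ has finite rank and trace $\pi^{-1}\sum_{i\le l}|\Omega_i|$. If $K\in\cE$ is compact, then $\Tr[T,K]=0$, as one sees by using eigenbases of the real and imaginary parts of $K$. Hence $\en(p(X_l))\ge\pi^{-1}\sum_{i\le l}|\Omega_i|$.
\end{proof}

\section{Finite quasicentral modulus}
\label{s5}

Let $\cI=\cI^{(0)}$. For $Y\in\cI^*$, let $|Y|_\ess$ be the distance in $\cI^*$ from $Y$ to the finite rank operators. We have $|AYB|_\ess\le\|p(A)\|\,|Y|_\ess\,\|p(B)\|$. We say that $\cI$ has {\em property} (W) if, for every sequence $(Y_m)$ in the unit ball of $\cI^*$,
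\[
\inf\Big\{|\lambda_1Y_1\oplus\dots\oplus\lambda_lY_l|_\ess\ \Big|\ l\in\mathbb N,\ \lambda_m\ge0,\ \sum\lambda_m=1\Big\}=0.
\]
The trace class has (W): take $\lambda_m=1/l$. So does every $\cI$ for which the finite rank operators are dense in $\cI^*$, in particular $\cC_p$ for $1<p<\infty$. For Lorentz ideals the property is explicit.

\begin{lemma}\label{lorentz}
Let $|S|_\cI=\sum_i\gamma_is_i(S)$, where $\gamma_1=1$, $\gamma_i\downarrow0$ and $\sum\gamma_i=\infty$. Let $\psi$ be the piecewise linear function with $\psi(0)=0$ and $\psi(k)=\gamma_1+\dots+\gamma_k$. Then $\cI$ has {\em(W)} if and only if
\[
\liminf_{t\to\infty}\psi(2t)/\psi(t)>1.
\]
In particular, $\cC_p^-$ has {\em(W)} for $1\le p<\infty$, and $\cC_\infty^-$ does not.
\end{lemma}

\begin{proof}
Let $\Sigma_k(Y)$ be the sum of the first $k$ $s$-numbers of $Y$. Then $|Y|_{\cI^*}$ is the supremum, and $|Y|_\ess$ is the upper limit, of $\Sigma_k(Y)/\psi(k)$ \cite[III.14--15]{GK}.

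If the $Y_m$ are in the unit ball, concavity of $\psi$ gives
\[
\Sigma_k(l^{-1}Y_1\oplus\dots\oplus l^{-1}Y_l)\le\psi(k/l).
\]
If the lower limit in the statement exceeds $\theta>1$ and $l=2^r$, then $\limsup_k\psi(k/l)/\psi(k)\le\theta^{-r}$. So (W) holds.

Suppose the lower limit is $1$. By concavity, $\psi(lk)-\psi(k)\le(l-1)(\psi(2k)-\psi(k))$, so $\liminf_k\psi(lk)/\psi(k)=1$ for every $l$. Let each $Y_m$ be the diagonal operator with entries $\gamma_i$. For convex coefficients $\lambda_1,\dots,\lambda_l$ we have $\Sigma_{lk}(\bigoplus\lambda_mY_m)\ge\psi(k)$. Hence $|\bigoplus\lambda_mY_m|_\ess\ge1$, and (W) fails.
\end{proof}

\begin{theorem}\label{finite}
If $\cI=\cI^{(0)}$ has property {\em(W)} and $k_\cI(\tau)<\infty$, then $\cA$ is saturated.
\end{theorem}

\begin{proof}
We know that $\cA$ is closed, and we verify the rest of condition (iii) of Theorem~\ref{main}. We first prove that
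\begin{equation}\label{capzero}
\cp(b_m)\to0
\end{equation}
for every sequence of mutually orthogonal positive contractions $b_m\in\cA$. Suppose instead, after passing to a subsequence, that $\cp(b_m)>\delta>0$ for all $m$.

Choose finite rank positive contractions $A_s\uparrow I$ with $\kappa=\sup_s|[A_s,\tau]|_\cI<\infty$. Along a subnet, each $[A_s,T_j]$ converges weak$^*$ to some $\zeta_j\in\cI^{**}$. The functional $\zeta_j$ vanishes on the finite rank operators, so $|\zeta_j(Y)|\le\kappa|Y|_\ess$ for $Y\in\cI^*$.

Let $C_m$ be a hermitian lift of $b_m^{1/2}$. For fixed $m$, the operators $Z_s=C_m(I-A_s)C_m$ are lifts of $b_m$ tending $*$-strongly to $0$. By (N1),
\[
|[Z_s,T_j]+C_m[A_s,T_j]C_m|_\cI\to0.
\]
Thus, along the subnet, $[Z_s,T_j]$ converges weak$^*$ to the functional $Y\mapsto-\zeta_j(C_mYC_m)$. Lemma~\ref{convex}, applied to later and later tails, gives
\[
\cp(b_m)\le\max_j\ \sup_{|Y|_{\cI^*}\le1}|\zeta_j(C_mYC_m)|.
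\]
Passing to a further subsequence, we find a single $j$ and operators $Y_m$ in the unit ball of $\cI^*$ with $\zeta_j(C_mY_mC_m)>\delta$ for all $m$. The row $(C_1,\dots,C_l)$ has essential norm $\|b_1+\dots+b_l\|^{1/2}\le1$. Hence, for all convex coefficients $\lambda_1,\dots,\lambda_l$,
\[
\delta<\zeta_j\Big(\sum\lambda_mC_mY_mC_m\Big)\le\kappa\,|\lambda_1Y_1\oplus\dots\oplus\lambda_lY_l|_\ess.
\]
This contradicts (W). So \eqref{capzero} holds, and $\en(b_m)\to0$ by \eqref{ineq}.

Suppose $\cN^\perp$ is not a $c_0$-sum of matrix algebras, and take $c,v_m\in\cN^\perp$ as in Lemma~\ref{matrix}. We can write $v_m=a_m(v_m^*v_m)^{1/4}$ with contractions $a_m\in\cA$ \cite[Proposition 1.4.5]{Pe}. By \eqref{ineq} and \eqref{capzero}, $\cp(v_m)\to0$. Pass to a subsequence with $\sum\cp(v_m)<\infty$. Since $\cp$ is subadditive, Proposition~\ref{glue} applies to the $v_m$ and the polynomials $x$ and $cx-x$. It gives $y$ with $\|y\|=1$, $cy=y$ and $\nu(y-v_m)\to0$. As $\nu(v_m)\to0$, we have $y\in\cN$. But also $y=cy\in\cN^\perp$, which contradicts $\|y\|=1$.
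\end{proof}

Recall Voiculescu's formula $k_{\cC_1}(T)=\pi^{-1}\int m_T(t)\,dt$ (\cite{V79}; see \cite[Section 7]{Vs}). Together with Theorems~\ref{commuting} and~\ref{finite} and Proposition~\ref{notclosed}, it settles the case of one operator.

\begin{corollary}
Let $T$ be hermitian and let $\cI=\cI^{(0)}$. Then $\cE/\cK(T;\cI)$ is saturated if and only if $\cI\ne\cC_1$ or $m_T$ is integrable.
\end{corollary}

We turn to counterexamples. Let $\Gamma$ be the tree of finite words in the letters $0,1$. We write $|u|$ for the length of $u$, and $u^-$ for $u$ with its last letter removed. Suppose we are given uniformly bounded weights $w_m:\Gamma\setminus\{\emptyset\}\to(0,\infty)$, $m\in\mathbb N$. On $\cH=\ell^2(\mathbb N\times\Gamma)$, with its basis $(e_{m,u})$, define
\[
S_ae_{m,u}=w_m(ua)e_{m,ua},\qquad a=0,1.
\]
Let $\tau_w$ consist of the real and imaginary parts of $S_0$ and $S_1$. For $u\ne\emptyset$ put $\theta_m(u)=2^{-|u|}/w_m(u)$.

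\begin{lemma}\label{tree}
If $\cI=\cI^{(0)}$ and $\sup_m\Phi^*(\theta_m)<\infty$, then $\cE/\cK(\tau_w;\cI)$ is not saturated.
\end{lemma}

\begin{proof}
Let $B_m$ be the projection onto the closed span of the $e_{m,u}$ for which $u$ begins with $0$. Its commutators with $\tau_w$ have finite rank, so the $b_m=p(B_m)$ are mutually orthogonal projections in $\cA$. By Theorem~\ref{main} it suffices to show that $\inf_m\en(b_m)>0$.

Let $X$ be a lift of $b_m$ and put $d(u)=\langle Xe_{m,u},e_{m,u}\rangle$. Then
\[
\langle[X,S_a]e_{m,u},e_{m,ua}\rangle=w_m(ua)(d(ua)-d(u)).
\]
Since $|[X,S_a]|_\cI\le2|[X,\tau_w]|_\cI$, it follows from (N2) and duality that
\[
\sum_{u\ne\emptyset}2^{-|u|}|d(u)-d(u^-)|\le4\,\Phi^*(\theta_m)\,|[X,\tau_w]|_\cI.
\]
Let $\chi(u)$ be $1$ or $-1$ according as $u$ begins with $0$ or $1$. Put $\mu_0=0$ and $\mu_k=2^{-k}\sum_{|u|=k}\chi(u)d(u)$ for $k\ge1$. Then
\[
\mu_k-\mu_{k-1}=2^{-k}\sum_{|u|=k}\chi(u)(d(u)-d(u^-)).
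\]
Since $X-B_m$ is compact, $\mu_k\to1/2$. Therefore $\en(b_m)\ge1/(8\Phi^*(\theta_m))$.
\end{proof}

\begin{proposition}\label{counter}
Assume $\cI=\cI^{(0)}\subset\cC_\infty^-$. Then there is a $4$-tuple $\tau$ such that $\cE/\cK(\tau;\cI)$ is not saturated. If $\cI$ does not have {\em(W)}, then $\tau$ can be chosen with $k_\cI(\tau)<\infty$.
\end{proposition}

\begin{proof}
The inclusion $\cI\subset\cC_\infty^-$ is bounded, so $\Phi^*(1,1/2,1/3,\dots)<\infty$. The $i$-th term of the decreasing rearrangement of $(2^{-|u|})_{u\ne\emptyset}$ is at most $2/i$. Hence $C=\Phi^*((2^{-|u|})_{u\ne\emptyset})$ is finite. The first assertion follows from Lemma~\ref{tree} with all weights equal to $1$.

Assume (W) fails. Then there are $\delta>0$ and $Y_m$ in the unit ball of $\cI^*$ such that $|\bigoplus\lambda_mY_m|_\ess>\delta$ for all convex coefficients. Since $\cI\ne\cC_1$, the $Y_m$ are compact. Let $y_m=(y_m(i))_i$ be the sequence of $s$-numbers of $Y_m$, and put $c=2/\delta$.

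We claim that for all $l,R\in\mathbb N$ there are finitely supported sequences $x_1,\dots,x_l\ge0$, supported in $\{i>R\}$, with
\begin{equation}\label{cut}
\Phi(x_1\oplus\dots\oplus x_l)\le c,\qquad\sum_ix_m(i)y_m(i)>2\quad(m\le l).
\end{equation}
Consider the vectors $(\sum_ix_m(i)y_m(i))_{m\le l}$ arising from such sequences when only the first inequality is imposed. They form a convex subset of $\mathbb R^l$. If this set missed $(2,\infty)^l$, separation would give convex coefficients $\lambda_m$ such that $\sum_m\lambda_m\sum_ix_m(i)y_m(i)\le2$ on it. But the supremum of this expression is
\[
c\,\Phi^*\Big(\bigoplus_{m\le l}\lambda_m(y_m(i))_{i>R}\Big)\ge c\,\Big|\bigoplus_{m\le l}\lambda_mY_m\Big|_\ess>2.
\]
This proves the claim.

A {\em cut} is a finite set of words such that each infinite word has exactly one prefix in the set. We turn each $x_m$ in \eqref{cut} into a cut. Whenever $x_m(i)y_m(i)>0$, let $k(i)$ be the integer with
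\[
\tfrac12x_m(i)y_m(i)<2^{-k(i)}\le x_m(i)y_m(i).
\]
Since $x_m(i)\le c$ and $y_m(i)\to0$, all the $k(i)$ exceed any prescribed positive number if $R$ is large. By \eqref{cut}, $\sum_i2^{-k(i)}>1$. Lay intervals of lengths $2^{-k(i)}$ side by side, starting at $0$, in order of decreasing length. They are dyadic intervals, and an initial group of them tiles $[0,1)$. The words $u_m(i)$ which label the intervals of this group have lengths $k(i)$ and form a cut. We set $w_m(u_m(i))=x_m(i)$. Then
\begin{equation}\label{flow}
\theta_m(u_m(i))\le y_m(i).
\end{equation}

Carry this out for $l=1,2,\dots$ in turn. At stage $l$ take $R$ larger than all the indices $i$ used before. Take it also so large that the new words are longer than $l$ and than all the words used before. Set all the remaining weights equal to $1$. The weights are at most $\max(1,c)$. For fixed $m$ no index $i$ is used twice, so \eqref{flow} gives $\Phi^*(\theta_m)\le C+1$. By Lemma~\ref{tree}, $\cE/\cK(\tau_w;\cI)$ is not saturated.

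Let $A_l$ be the projection onto the span of those $e_{m,u}$, $m\le l$, for which $u$ is a proper prefix of a word in the cut made in the $m$-th tree at stage $l$. These projections have finite rank and $A_l\uparrow I$. The commutator $[A_l,S_a]$ sends $e_{m,u}$ to $-w_m(ua)e_{m,ua}$ if $m\le l$ and $ua$ is in that cut, and it sends the other basis vectors to $0$. So $|[A_l,S_a]|_\cI\le c$ by \eqref{cut}, and $k_\cI(\tau_w)\le c$.
\end{proof}

The remaining ideals are covered by a form of Voiculescu's result that the Macaev ideal is the endpoint for non-vanishing of $k_\cI$ (\cite{V90}; see \cite[Section 8]{Vs}). We include the short proof of the form we need.

\begin{lemma}\label{large}
If $\cI=\cI^{(0)}\not\subset\cC_\infty^-$, then $k_\cI(\tau)=0$ for every $\tau$.
\end{lemma}

\begin{proof}
Choose $s_i\downarrow0$ with $\Phi(s)\le1$ and $\sum s_i/i=\infty$. Let $P_0$ be any projection of finite rank $d\ge1$, and let $P_k$ be the projection onto $P_{k-1}\cH+\sum_jT_jP_{k-1}\cH$. Its rank is at most $m_k=d(n+1)^k$. By condensation, $\beta_l=\sum_{k=1}^ls_{m_k}\to\infty$. Put $A=\beta_l^{-1}\sum_{k=1}^ls_{m_k}P_{k-1}$, so that $P_0\le A\le I$. With $Q_0=P_0$ and $Q_k=P_k-P_{k-1}$, we have $\beta_l[A,T_j]=D-D^*$, where
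\[
D=\Big(\sum_{k=1}^lQ_{k-1}T_jQ_k\Big)\Big(\sum_{k=1}^ls_{m_k}Q_k\Big).
\]
The first factor has norm at most $\|T_j\|$. The $i$-th $s$-number of the second is at most $s_i$. Hence $|[A,T_j]|_\cI\le2\|T_j\|/\beta_l$, which tends to $0$.
\end{proof}

\begin{theorem}\label{class}
Let $\cI$ be any normed ideal, and let $\tau$ range over the finite tuples of hermitian operators. Then $\cE/\cK(\tau;\cI)$ is a countably degree-1 saturated $C^*$-subalgebra of the Calkin algebra
\begin{itemize}
\item[a)] for all commuting $\tau$ if and only if $\cI=\cI^{(0)}$ and $\cI\ne\cC_1$;
\item[b)] for all $\tau$ with $k_\cI(\tau)<\infty$ if and only if $\cI=\cI^{(0)}$ and either $\cI$ has {\em(W)} or $\cI\not\subset\cC_\infty^-$;
\item[c)] for all $\tau$ if and only if $\cI=\cI^{(0)}$ and $\cI\not\subset\cC_\infty^-$.
\end{itemize}
\end{theorem}

\begin{proof}
In all three cases $\cI=\cI^{(0)}$ is necessary, by Proposition~\ref{notclosed}~a). Assume this. Part a) follows from Theorem~\ref{commuting} and Proposition~\ref{notclosed}~b). If $\cI\not\subset\cC_\infty^-$, then $\cN=\cA$ for every $\tau$ by Lemma~\ref{large}, and $\cA$ is saturated by Theorem~\ref{main}. The rest of b) and c) follows from Theorem~\ref{finite} and Proposition~\ref{counter}.
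\end{proof}

\section{Concluding remarks}
\label{s6}

Degree $1$ cannot be replaced by degree $2$ in these results. Indeed, $\tau=0$ gives the Calkin algebra, which is not countably degree-2 saturated \cite{FH}.

Several questions are left open. For commuting $n$-tuples with $n\ge2$ and $k_{\cC_1}(\tau)=\infty$, Theorem~\ref{main} applies to the trace class, but we have not translated its conditions into spectral terms. When $\cI\ne\cI^{(0)}$, Proposition~\ref{notclosed} shows that the quotient need not be a $C^*$-algebra even if $k_\cI(\tau)=0$, and we have no criterion for an individual $\tau$. Finally, we have used only the norm of the Calkin algebra. One can also formulate degree-1 saturation for the quotient Banach algebra norm, whether or not the algebra is closed in the Calkin algebra, and our results do not decide when that version holds.

\begin{thebibliography}{99}

\bibitem{ABJS} S.~Axler, I.~D. Berg, N.~Jewell and A.~Shields, {\em Approximation by compact operators and the space $H^\infty+C$}, Ann. of Math. {\bf 109} (1979), 601--612.

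\bibitem{FH} I.~Farah and B.~Hart, {\em Countable saturation of corona algebras}, C. R. Math. Acad. Sci. Soc. R. Can. {\bf 35} (2013), 35--56.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein, {\em Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monogr. 18, Amer. Math. Soc., 1969.

\bibitem{Gr} A.~Grothendieck, {\em Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. {\bf 5} (1953), 129--173.

\bibitem{Pe} G.~K. Pedersen, {\em $C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Pf} H.~Pfitzner, {\em Weak compactness in the dual of a $C^*$-algebra is determined commutatively}, Math. Ann. {\bf 298} (1994), 349--371.

\bibitem{RS} M.~Reed and B.~Simon, {\em Methods of modern mathematical physics I: Functional analysis}, Academic Press, 1980.

\bibitem{So} P.~M. Soardi, {\em Potential theory on infinite networks}, Lecture Notes in Math. 1590, Springer, 1994.

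\bibitem{Ta} M.~Takesaki, {\em Theory of operator algebras I}, Springer, 1979.

\bibitem{V79} D.~V. Voiculescu, {\em Some results on norm-ideal perturbations of Hilbert space operators}, J. Operator Theory {\bf 2} (1979), 3--37.

\bibitem{V90} D.~V. Voiculescu, {\em On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. {\bf 91} (1990), 1--36.

\bibitem{V14} D.~V. Voiculescu, {\em Countable degree-1 saturation of certain $C^*$-algebras which are coronas of Banach algebras}, Groups Geom. Dyn. {\bf 8} (2014), 985--1006; arXiv:1310.4862.

\bibitem{V19} D.~V. Voiculescu, {\em $K$-theory and perturbations of absolutely continuous spectra}, Comm. Math. Phys. {\bf 365} (2019), 363--373; arXiv:1606.00520.

\bibitem{Vs} D.~V. Voiculescu, {\em Commutants mod normed ideals}, arXiv:1810.12497.

\bibitem{Vt} D.~V. Voiculescu, {\em Some results and a $K$-theory problem about threshold commutants mod normed ideals}, arXiv:1911.07377.

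\bibitem{Vc} D.~V. Voiculescu, {\em Capacity and the quasicentral modulus}, arXiv:2107.11924.

\end{thebibliography}

\end{document}
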